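\documentclass[3p]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts}
\usepackage[linesnumbered]{algorithm2e}
\usepackage{hyperref}

\SetAlgoLined
\SetKw{KwLet}{let}

\newcommand{\Esp}{\mathbb{E}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\oh}{\mathrm{o}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Dcal}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{Randomized Query-Competitive Algorithms from Witness Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Most algorithms for uncertainty problems with queries rely on witness sets.
If we can always name $k$ items of which every solution must query at least one, then there is a deterministic $k$-query-competitive algorithm, even for arbitrary query costs.
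We ask how much this general method gains from randomization.

We show that the answer depends on the degree $\Delta$, the number of different sets in which an item can be named.
For all $k \geq 2$ and $\Delta \geq 3$, the best ratio of a randomized algorithm that uses the witness sets as a black box is
\[
 \frac{k+1}{2} + \Theta\left(\min\left\{k, \sqrt{k \log \Delta}\right\}\right).
\]
So randomization asymptotically halves the ratio if and only if $\log \Delta = \oh(k)$, and it gives nothing if the degree is unrestricted.
The upper bound is attained by the local ratio algorithm, after multiplying each cost by an independent random number.

We then consider problems given by a fixed family of tests on at most $k$ items each, such as sorting or computing the order type of uncertain points.
Here randomization helps at every degree: there is an algorithm, not running in polynomial time, with ratio $1 + 0.636(k-1)$, against a lower bound of $1 + 0.5(k-1)$.

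Finally, we obtain asymptotically optimal randomized algorithms for the cheapest set problem with subexponentially many sets.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A computation often needs much less information than its input contains.
To rank some measurements, or to select the cheapest of several plans, rough estimates may be enough for most of the data, and only a few values have to be known precisely.
When precise values are expensive, we would like to pay only for those few.

This is the subject of {\bf uncertainty problems with queries}~\cite{kahan,bruce,erlebach08}.
Each data item has a hidden value, which we can learn by paying a query cost.
An algorithm queries items one at a time, until it can prove that its answer is correct.
It is {\bf $\alpha$-query-competitive} if, on every input, its expected cost is at most $\alpha$ times the cost of a cheapest set of queries that gives such a proof.

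The main tool in this area is the {\bf witness set}~\cite{bruce}, a set of items of which every proof contains at least one.
Witness sets of size $k$ give a deterministic ratio of $k$, and Halld\'orsson and de Lima~\cite{hl} showed how to use the local ratio technique to keep this guarantee under arbitrary query costs.
No such general tool is known for randomized algorithms.
If there is a single witness set, a random order improves the ratio to $(k+1)/2$.
For overlapping witness sets, the improvements we know of in this area are for $k=2$, and they depend on the structure of particular problems, such as sorting~\cite{hl} and minimum spanning trees~\cite{mms}.

In this paper, we determine what randomization can do for the witness set method itself.
We assume that the witness sets are supplied by an oracle, which may react in any way to the queries made so far.
Each witness set is the unqueried part of a {\bf scope} of at most $k$ items, and each item lies in at most $\Delta$ scopes.
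For example, when we look for the cheapest of $m$ sets and its value, the scopes are those sets, and $\Delta \leq m$.

\paragraph{\bf Our contribution}
Our main result (Theorem~\ref{teo:main}) is that the optimal randomized ratio in this model is
\[
 \frac{k+1}{2} + \Theta\left(\min\left\{k, \sqrt{k \log \Delta}\right\}\right)
 \qquad (k \geq 2,\ \Delta \geq 3).
\]
The algorithm multiplies each query cost by an independent random number and then runs the usual local ratio algorithm.
Its ratio is at most $1 + \frac12 (\sqrt{k-1} + \sqrt{\ln \Delta})^2$.
It can therefore replace the deterministic algorithm in any application of witness sets.
The lower bound holds for uniform query costs, and it shows that the square-root term is already unavoidable when $\Delta = 3$.
We also show that the optimal ratio tends to $k$ as $\Delta$ grows.

The picture changes if the problem consists in resolving a fixed family of tests, each depending on at most~$k$ items.
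For these problems we obtain ratio $1 + 0.636(k-1)$, for arbitrary costs and any degree (Theorem~\ref{teo:tests}).
The algorithm repeatedly samples an optimum solution from a posterior distribution, and it queries an item the second time that the item appears.
This gives ratio $2.272$ for order types of uncertain points, and $2.908$ for sorting their pairwise distances.
Even for $k=2$ it improves on the ratio $1.7698$ of~\cite{hl} for sorting with arbitrary costs, although not in polynomial time.

Finally, we apply the main result to the cheapest set problem with $m$ sets of size at most $d$.
The optimal deterministic ratio is $2d$, or $d$ if the value of the set is also required~\cite{ehk,ms}.
If $\log m = \oh(d)$, then we halve both ratios asymptotically, and this is best possible.

These results have some limitations.
The constants hidden in the $\Theta$-term are far apart, and the lower bound concerns the method, so a particular problem may admit a better algorithm.
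For fixed tests, a gap remains between the factors $0.5$ and $0.636$.
We obtain no improvement for minimum spanning trees.

\paragraph{\bf Related work}
Kahan~\cite{kahan} introduced the model and studied selection and sorting.
Bruce {\em et al.}~\cite{bruce} introduced witness sets and used them for maximal points and convex hulls.
Erlebach {\em et al.}~\cite{erlebach08} obtained the optimal deterministic ratio of $2$ for minimum spanning trees.
Erlebach, Hoffmann and Kammer~\cite{ehk} treated the cheapest set problem; for uniform costs, they gave an algorithm with $d \cdot \opt + d$ queries.

Megow, Mei{\ss}ner and Skutella~\cite{mms} gave a randomized ratio of $1 + 1/\sqrt{2}$ for minimum spanning trees.
The lower bound of $3/2$ has been matched on special graphs~\cite{mc,nezhad}.
For sorting, Halld\'orsson and de Lima~\cite{hl} obtained the optimal randomized ratio of $3/2$ for uniform costs, and $1.7698$ for arbitrary costs.
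They also observed that their local ratio algorithm solves a more general problem, in which the edges of a graph must be resolved by querying their endpoints.
Our fixed tests are the hypergraph version of that problem, with one query per item.

Bampis {\em et al.}~\cite{bampis} and Megow and Schl\"oter~\cite{ms} studied orientation and set selection when the values are drawn independently.
As in~\cite{bampis}, one of our algorithms is guided by the probability that an item is needed.
The idea of sampling from a posterior distribution goes back to Thompson~\cite{thompson}.

Charikar {\em et al.}~\cite{charikar} proposed the related model of evaluating a function with priced variables.
For a monotone Boolean function whose largest minimal certificate has size $k$, Cicalese and Laber~\cite{cl} proved that the optimal deterministic ratio over all cost vectors is $k$.
Laber~\cite{laber} obtained a randomized ratio of $5k/6$ for AND/OR trees.

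The local ratio technique is due to Bar-Yehuda and Even~\cite{bye}.
Pitt~\cite{pitt} gave a randomized variant with the same approximation factor, which corresponds to exponentially distributed multipliers in our algorithm.
The ratio $(k+1)/2$ for a single set, and the instances of Lemma~\ref{lemma:paths}, come from searching on stars and paths; see Angelopoulos, D\"urr and Lidbetter~\cite{adl}.
Online vertex cover is a special case of our model with $k = 2$, and recent lower bounds show that randomization does not beat~$2$ there~\cite{tz,lu}.

\paragraph{\bf Organization of the paper}
Section~\ref{sec:model} defines the model, and Section~\ref{sec:warm} treats deterministic algorithms and unrestricted degree.
The lower bound for bounded degree is in Section~\ref{sec:lower}, and the matching algorithm is in Section~\ref{sec:rand}.
We study fixed tests in Section~\ref{sec:tests} and the cheapest set problem in Section~\ref{sec:sets}.

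\section{Query Problems with Witness Sets}
\label{sec:model}

We are given a finite set $V$ of items, each with a query cost $w_v > 0$.
(Items of cost zero can be queried at the start.)
A hidden input $x$ determines which subsets of $V$ are {\bf feasible}, i.e., sufficient to solve the problem.
We only assume that $V$ is feasible and that supersets of feasible sets are feasible.
An algorithm must query items until it has queried a feasible set.
We write $w(Q) = \sum_{v \in Q} w_v$, and $\opt(x)$ for the minimum cost of a feasible set.
The input is fixed before the algorithm makes its random choices.

A {\bf witness set} is a set that intersects every feasible set.

\begin{definition}
\label{def:oracle}
A {\bf witness oracle} is a deterministic function of the input and of the sequence of queries made so far.
Let $S$ be the set of queried items.
If $S$ is feasible, then the oracle says so.
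Otherwise it returns a {\bf scope} $D \subseteq V$ such that $D \setminus S$ is a witness set.

The oracle has {\bf rank} $k$ if every scope has at most $k$ items.
It has {\bf degree} $\Delta$ if, for every input and every item $v$, it returns at most $\Delta$ different scopes containing $v$, over all query sequences.
\end{definition}

A scope may contain items that were already queried.
Thus, a scope that is returned many times, with a shrinking unqueried part, counts only once towards the degree.

A {\bf black-box} algorithm knows $V$, $w$, $k$ and $\Delta$, and it sees the answer of the oracle at the start and after each query.
It learns nothing else about the input.
We denote by $\rho(k, \Delta)$ the infimum of the ratios of randomized black-box algorithms for oracles of rank $k$ and degree $\Delta$.
We assume $k \geq 2$ throughout.

Our lower bounds use Yao's principle: if, for some distribution on inputs, every deterministic algorithm has expected cost at least $\alpha \cdot \Esp[\opt]$, then no randomized algorithm has ratio below $\alpha$.

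\section{Warm-Up: Deterministic Algorithms and Unrestricted Degree}
\label{sec:warm}

Algorithm~\ref{alg:local} is the local ratio algorithm~\cite{bye,hl}.
We give it a positive multiplier $\tau_v$ for each item, since we will later choose these multipliers at random.

\begin{algorithm}[!ht]
\SetAlgoNoEnd
\KwIn{$(V, w, \tau)$}
$S \leftarrow \emptyset$; $b_v \leftarrow \tau_v w_v$ for every $v \in V$\;
\While{the oracle returns a scope $D$}{
 \KwLet $v \in D \setminus S$ have minimum $b_v$, and $\epsilon \leftarrow b_v$\;
 \ForEach{$u \in D \setminus S$}{
  $b_u \leftarrow b_u - \epsilon$\;
 }
 query $v$, add $v$ to $S$\;
}
\vspace{0.2cm}
\caption{\label{alg:local} The local ratio algorithm with multipliers.}
\end{algorithm}

We will view an iteration as lasting $\epsilon$ units of time.
Each item $v$ has a {\bf level} $y_v = \tau_v - b_v/w_v$, which starts at $0$.
The level grows at rate $1/w_v$ while $v \in D \setminus S$, and $v$ is queried when its level reaches $\tau_v$.

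\begin{fact}[see~\cite{bye,hl}]
\label{fact:det}
If all multipliers are $1$, then Algorithm~\ref{alg:local} is $k$-query-competitive.
\end{fact}

\begin{proof}
Let $Q$ be an optimum query set.
At every moment some item of $Q$ is in $D \setminus S$, so the run lasts at most $w(Q)$ units of time.
The sum $\sum_v w_v y_v$ grows at rate at most $k$, and in the end it is at least the cost of the algorithm.
\qed
\end{proof}

No deterministic algorithm does better, since with a single scope the only useful item may be the last one it queries.
The next lemma extends this example to randomized algorithms.

\begin{lemma}
\label{lemma:paths}
For all integers $M \geq 1$ and $0 \leq r \leq k$,
\[
 \rho(k, M^r) \geq 1 + \frac{k(k-1)}{2k - r(1 - 1/M)}.
\]
This holds even if the algorithm knows the family of scopes.
\end{lemma}

\begin{proof}
Arrange the items in $k$ paths of total cost $1$ each.
There are $r$ paths with $M$ items of cost $1/M$, and $k-r$ paths with a single item.
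The input is an item $a$, chosen with probability $w_a/k$.
A set is feasible if it contains the prefix of the path that ends at $a$; let $d_a$ be the cost of this prefix.
The oracle returns the first unqueried item of each path, using the last item of a path that has been exhausted.
There are at most $M^r$ such scopes.

These answers do not depend on $a$, so a deterministic algorithm follows a fixed order until it completes the prefix of $a$.
Let $C_a$ be its cost.
If $a$ and $b$ lie on different paths and the prefix of $b$ is completed first, then $C_a$ includes $w_b$.
Each such pair therefore contributes $w_a w_b$ to $\sum_a w_a C_a$, and
\[
 \sum_a w_a C_a \geq \sum_a w_a d_a + \binom{k}{2}.
\]
The claim follows, since $\sum_a w_a d_a = k - r(1 - 1/M)/2$.
\qed
\end{proof}

Taking $r = 0$ gives $\rho(k,1) \geq (k+1)/2$.
Taking $r = k$ gives $\rho(k, M^k) \geq 1 + (k-1)M/(M+1)$, which tends to $k$ as $M$ grows.
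So randomization cannot improve on Fact~\ref{fact:det} without a bound on the degree.

\section{A Lower Bound for Bounded Degree}
\label{sec:lower}

With $M = 2$, Lemma~\ref{lemma:paths} exceeds $(k+1)/2$ by a term of order $\min\{k, \log \Delta\}$.
We now prove a stronger bound.
The oracle hides one required item in each of two groups.
When one of them is found, it conceals which one, and it hides the other again in a new scope.
By choosing among several scopes, it can find one that has unusually many unqueried items.

\begin{theorem}
\label{teo:lower}
Let $\Delta \geq 3$ and $L = \min\{k, \lceil \log_2 \Delta \rceil\}$.
Then $\rho(k, \Delta) \geq (k+1)/2 + \sqrt{kL}/320$, even for uniform query costs.
\end{theorem}

\begin{proof}
There are $2k$ items of cost $1$, in two known groups $G_1$ and $G_2$ of size $k$.
The input contains a uniformly random item $u_i \in G_i$ for $i = 1, 2$.
A set is feasible if it contains both, so $\opt = 2$.

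Fix integers $n_1, \ldots, n_L \geq \lfloor k/L \rfloor \geq k/(2L)$ with sum $k$.
The input also contains a uniformly random partition of all items into cells $A_1, B_1, \ldots, A_L, B_L$ with $|A_l| = |B_l| = n_l$.
These three random choices are independent.
The scopes are $G_1$, $G_2$, and the $2^L$ sets obtained by taking one of $A_l, B_l$ for each $l$.
They have size $k$, and each item is in $1 + 2^{L-1} \leq \Delta$ of them.

The oracle works in two stages.
Let $j$ be the smaller of the numbers of queries made in the two groups.
The first stage lasts while neither $u_1$ nor $u_2$ is among the first $j$ queries of its group.
In this stage the oracle returns a group with exactly $j$ queries, preferring $G_1$.

When the first stage ends, let $R$ be the set of items that are not among the first $j$ queries of their group.
If $R$ contains neither $u_1$ nor $u_2$, then the instance is solved.
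Otherwise it contains exactly one of them, which we call $u$.
Let $l_0$ be the index with $u \in A_{l_0} \cup B_{l_0}$.
Define $D$ as the union of the cell containing $u$ and, for each $l \neq l_0$, the one of $A_l, B_l$ that has more items of $R$, preferring $A_l$.
In the second stage the oracle returns $D$ for as long as $u$ is unqueried.
Every returned scope contains an unqueried $u_i$, so this is a witness oracle.

Fix a deterministic algorithm.
During the first stage it follows a fixed order, which we extend to all items by pretending that the stage never ends.
Let $P_i$ be the position of $u_i$ among the items of $G_i$ in this order.
Then $P_1$ and $P_2$ are independent and uniform in $\{1, \ldots, k\}$, and the first stage ends with $j = \min\{P_1, P_2\}$.
If $P_1 = P_2$, then the cost is at least $2j = P_1 + P_2$.

Now condition on the value of $j$ and on $P_1 \neq P_2$, and write $q = k - j$.
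This determines $R$ and the queries of the first stage.
We have $|R| = 2q$, and $u$ is uniform in $R$ and independent of the partition.
The joint distribution of $(u, D)$ is invariant under permutations of $R$.
Hence, given $D$, the item $u$ is uniform in $D \cap R$.
Until it finds $u$, the algorithm queries the items of $R$ in an order that is determined by $j$ and $D$; this includes any items of $R$ that it queried in the first stage.
Its conditional expected cost is therefore at least
\begin{equation}
\label{eq:cost}
 2j + \frac{\Esp|D \cap R| + 1}{2}.
\end{equation}

Let $X_l = |A_l \cap R| - |B_l \cap R|$, and let $\xi = 1$ if $u \in A_{l_0}$ and $\xi = -1$ otherwise.
Then
\[
 |D \cap R| = q + \frac12 \xi X_{l_0} + \frac12 \sum_{l \neq l_0} |X_l|.
\]
Given the partition, the expectation of $\xi X_{l_0}$ is $\sum_l X_l^2/(2q) \geq 0$.

To bound the last sum, condition on $u$ and on the cell containing it, and fix $l \neq l_0$.
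Match $A_l$ with $B_l$ at random, and let $b \leq n_l$ be the number of matched pairs that have exactly one item in $R$.
Each pair is a uniformly random pair of items other than $u$, so
\[
 \Esp[b] = n_l \cdot \frac{2(2q-1)(2j)}{(2k-1)(2k-2)} \geq n_l \cdot \frac{qj}{k^2}.
\]
Given the unordered pairs, $X_l$ is a sum of $b$ independent random signs.
Such a sum has second moment $b$ and fourth moment at most $3b^2$.
By H\"older's inequality, its expected absolute value is at least $\sqrt{b/3} \geq b/\sqrt{3n_l}$.
Thus $\Esp|X_l| \geq \sqrt{k/(6L)} \cdot qj/k^2$.
There are $L - 1 \geq L/2$ indices $l \neq l_0$, so~\eqref{eq:cost} is at least
\[
 2j + \frac{q+1}{2} + \frac18 \sqrt{\frac{kL}{6}} \cdot \frac{qj}{k^2}.
\]

The first two terms add up to the conditional expectation of $P_1 + P_2$.
The event on which we conditioned has probability $2q/k^2$, and
\[
 \sum_{j=1}^{k-1} \frac{2(k-j)^2 j}{k^4} = \frac{k^2 - 1}{6k^2} \geq \frac18.
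\]
Since $\Esp[P_1 + P_2] = k+1$, the expected cost is at least $k + 1 + \sqrt{kL/6}/64$.
We divide by $\opt = 2$ and use $128\sqrt{6} < 320$.
\qed
\end{proof}

\section{Randomized Algorithms for Arbitrary Query Costs}
\label{sec:rand}

For a single scope, it is natural to run Algorithm~\ref{alg:local} with multipliers that are uniform in $[0,1]$.
The run then takes half as long on average.
An unqueried item at level $y$ incurs expected cost at rate $1/(1-y)$, but it is still unqueried only with probability $1-y$, so the cost per unit of time remains at most $k$.

With many scopes this argument fails, because the oracle can select a scope in which too many items have survived.
We use a slightly different distribution, for which the cost rate of every scope has a bounded exponential moment.
Selecting among $\Delta$ scopes then adds only $\ln \Delta$ to the rate.

Fix a parameter $c > 0$.
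For $0 < s \leq 1$, let
\[
 Y(s) = \int_s^1 \frac{dt}{t \ln(1 + c/t)}.
\]
This function is strictly decreasing, with $Y(1) = 0$ and $Y(s) \to \infty$ as $s \to 0$.
Let $\sigma : [0, \infty) \to (0,1]$ be its inverse, set $\sigma(\infty) = 0$, and define
\[
 h(y) = \ln\left(1 + \frac{c}{\sigma(y)}\right).
\]
Our algorithm is Algorithm~\ref{alg:local} with $\tau_v = Y(U_v)$, where the $U_v$ are independent and uniform in $(0,1)$.
Thus $\Pr[\tau_v > y] = \sigma(y)$.

\begin{fact}
\label{fact:sigma}
We have $\int_0^y \sigma(z) h(z)\, dz = 1 - \sigma(y)$ for $0 \leq y \leq \infty$, and $\int_0^\infty \sigma(y)\, dy \leq \frac{1+c}{2c}$.
\end{fact}

\begin{proof}
Differentiating $Y(\sigma(y)) = y$ gives $\sigma' = -\sigma h$, which is the first claim.
For the second, substitute $s = \sigma(y)$ and use $1/\ln(1+z) \leq 1/z + 1/2$:
\[
 \int_0^\infty \sigma(y)\, dy = \int_0^1 \frac{ds}{\ln(1 + c/s)} \leq \int_0^1 \left( \frac{s}{c} + \frac12 \right) ds = \frac{1+c}{2c}. \qquad \qed
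\]
\end{proof}

We fix the input for the rest of the analysis.
For $A \subseteq V$, the {\bf $A$-free run} is the run in which the multipliers of the items in $A$ are replaced with $\infty$.
It does not depend on those multipliers, and it agrees with the actual run until the latter queries an item of $A$.
An $A$-free run may last forever, if all unqueried items of some scope are in $A$.
We ignore ties, which have probability zero because the multipliers are independent and continuous.

Let $D(t)$, $S(t)$ and $y_v(t)$ denote the scope, the queried set and the levels at time $t$, and let
\[
 Z(t) = \sum_{v \in D(t) \setminus S(t)} h(y_v(t)).
\]
We first check that $Z(t)$ is the rate at which the algorithm spends.

\begin{lemma}
\label{lemma:rate}
The expected cost of the algorithm is $\Esp \int Z(t)\, dt$, where the integral is over the whole run.
\end{lemma}

\begin{proof}
Fix an item $v$ and all other multipliers.
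Let $\hat{y} \in [0, \infty]$ be the final level of $v$ in the $\{v\}$-free run.
In the actual run, $v$ is queried if $\tau_v < \hat{y}$, and its final level is $y_v^* = \min\{\tau_v, \hat{y}\}$.
By Fact~\ref{fact:sigma},
\[
 \Pr[v \text{ is queried}] = 1 - \sigma(\hat{y}) = \int_0^{\hat{y}} \sigma(y) h(y)\, dy = \Esp \int_0^{y_v^*} h(y)\, dy.
\]
Average over the other multipliers, multiply by $w_v$, and sum over $v$.
The claim follows because $w_v\, dy_v = dt$ while $v \in D(t) \setminus S(t)$, and $y_v$ is constant at other times.
\qed
\end{proof}

The next lemma is the exponential moment bound.
It holds however the oracle chooses the scopes.

\begin{lemma}
\label{lemma:moment}
Let $u \in V$ and $y > 0$.
Stop the $\{u\}$-free run when it ends or when the level of $u$ reaches $y$, whichever comes first.
Let $S$ and $(y_v)$ be the queried set and the levels at that moment.
Then, for every fixed $B \subseteq V \setminus \{u\}$,
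\[
 \Esp \exp\left( \sum_{v \in B \setminus S} h(y_v) \right) \leq (1+c)^{|B|}.
\]
\end{lemma}

\begin{proof}
By the definition of $h$, the random variable in question is
\[
 \prod_{v \in B} \left( 1 + \frac{c \cdot \ind[v \notin S]}{\sigma(y_v)} \right)
 = \sum_{A \subseteq B} c^{|A|} \cdot \frac{\ind[A \cap S = \emptyset]}{\prod_{v \in A} \sigma(y_v)}.
\]
It suffices to show that the last fraction has expectation at most $1$ for each $A$.

Fix the multipliers outside $A \cup \{u\}$, and consider the $(A \cup \{u\})$-free run with the same stopping rule.
If it never stops, then the level of some item of $A$ grows without bound.
In that case the $\{u\}$-free run queries an item of $A$ before it stops, and the fraction is $0$.

Otherwise, let $\hat{y}_v$ be the level of $v \in A$ when that run stops.
The $\{u\}$-free run has $A \cap S = \emptyset$ exactly when $\tau_v > \hat{y}_v$ for all $v \in A$, and then $y_v = \hat{y}_v$ for those items.
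This event has probability $\prod_{v \in A} \sigma(\hat{y}_v)$, so the expectation of the fraction is $1$.
\qed
\end{proof}

We state the guarantee for any set that intersects all answers of the oracle.
An optimum query set has this property, and the extra generality will be useful in Section~\ref{sec:sets}.

\begin{theorem}
\label{teo:upper}
Fix an input, and suppose that the scopes have size at most $k$ and degree $\Delta$.
Let $Q$ be a set that intersects $D \setminus S$ whenever a scope $D$ is returned with queried set $S$.
Then the expected cost of the algorithm is at most
\[
 \left( 1 + \frac{1+c}{2} \left( k - 1 + \frac{\ln \Delta}{c} \right) \right) w(Q).
\]
For $\Delta \geq 2$ and $c = \sqrt{\ln \Delta/(k-1)}$, the factor is
\[
 \alpha(k, \Delta) := 1 + \frac12 \left( \sqrt{k-1} + \sqrt{\ln \Delta} \right)^2.
\]
\end{theorem}

\begin{proof}
At every moment some $u \in Q$ is in $D(t) \setminus S(t)$.
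By Lemma~\ref{lemma:rate}, the expected cost is at most $\sum_{u \in Q} \Esp[I_u]$, where
\[
 I_u = \int \ind[u \in D(t) \setminus S(t)] \cdot Z(t)\, dt.
\]
Fix $u \in Q$, and let $\Dcal_u$ be the family of scopes containing $u$ that can be returned on this input.
We may assume that it is not empty.
For $y > 0$, stop the $\{u\}$-free run as in Lemma~\ref{lemma:moment}, and at that moment let
\[
 W_y = \sum_{D \in \Dcal_u} \exp\left( \sum_{v \in D \setminus (S \cup \{u\})} h(y_v) \right).
\]
Then $W_y \geq 1$, and $W_y$ is independent of $\tau_u$.
By Lemma~\ref{lemma:moment} and Jensen's inequality,
\[
 \Esp[\ln W_y] \leq \ln\left( \Delta (1+c)^{k-1} \right) \leq \ln \Delta + (k-1)c.
\]

Let $y_u^*$ be the final level of $u$ in the actual run.
For $0 < y < y_u^*$, let $t_y$ be the first time at which the level of $u$ is $y$.
Changing variables gives $I_u = w_u \int_0^{y_u^*} Z(t_y)\, dy$.
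For such $y$ we have $\tau_u > y$, and the actual run agrees with the $\{u\}$-free run up to time $t_y$.
Except for finitely many values of $y$, no query happens at time $t_y$, and $D(t_y) \in \Dcal_u$.
Hence $Z(t_y) \leq h(y) + \ln W_y$, and
\[
 I_u \leq w_u \int_0^\infty \ind[\tau_u > y] \left( h(y) + \ln W_y \right) dy.
\]
By independence and Fact~\ref{fact:sigma},
\[
 \frac{\Esp[I_u]}{w_u} \leq \int_0^\infty \sigma(y) \left( h(y) + \ln \Delta + (k-1)c \right) dy
 \leq 1 + \frac{1+c}{2c} \left( \ln \Delta + (k-1)c \right).
\]
Summing over $u \in Q$ proves the first claim, and the second follows by substitution.
\qed
\end{proof}

The algorithm does not need to know the scopes in advance.
Apart from drawing the multipliers, it does the same work per query as the deterministic algorithm.
We can now put the bounds together.

\begin{theorem}
\label{teo:main}
For every $k \geq 2$ we have $\rho(k,1) = (k+1)/2$ and, for every $\Delta \geq 3$,
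\[
 \rho(k, \Delta) = \frac{k+1}{2} + \Theta\left( \min\left\{ k, \sqrt{k \log \Delta} \right\} \right),
\]
with absolute constants.
In particular, as $k \to \infty$, the optimal ratio is $(1/2 + \oh(1))k$ if and only if $\log \Delta = \oh(k)$.
\end{theorem}

\begin{proof}
For $\Delta = 1$, use Lemma~\ref{lemma:paths} with $r = 0$, and Theorem~\ref{teo:upper} with $c \to 0$.
For $\Delta \geq 3$, the lower bound is Theorem~\ref{teo:lower}.
If $\ln \Delta \leq k$, then $\alpha(k, \Delta) \leq (k+1)/2 + \frac32 \sqrt{k \ln \Delta}$.
Otherwise we use Fact~\ref{fact:det}.
\qed
\end{proof}

By Lemma~\ref{lemma:paths} with $M = 2$, the condition $\log \Delta = \oh(k)$ remains necessary if the algorithm knows all scopes.
We do not know whether the square-root term can be reduced in that case.

\section{Improved Algorithms for Fixed Tests}
\label{sec:tests}

In the instances of Lemma~\ref{lemma:paths}, a scope may become a witness set only after some queries have been made.
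Many problems do not have this feature, and we show that for them randomization helps at every degree.
In this section the algorithm sees the value $x_v$ of each queried item.

\begin{definition}
\label{def:tests}
A problem is given by {\bf fixed tests} of rank $k$ if there is a known family of tests, each with a scope of at most $k$ items, satisfying the following.
Whether a test is {\bf resolved} depends only on which items of its scope have been queried and on their values.
A resolved test stays resolved after further queries, and every test is resolved once its whole scope has been queried.
A set is feasible if it resolves all tests.
\end{definition}

\begin{fact}
\label{fact:tests}
If a test with scope $D$ is not resolved by $S$, then $D \setminus S$ is a witness set.
\end{fact}

\begin{proof}
If $Q$ avoids $D \setminus S$, then $Q \cap D \subseteq S \cap D$, so $Q$ does not resolve the test either.
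\qed
\end{proof}

So Theorem~\ref{teo:upper} applies, with $\Delta$ the maximum number of tests containing an item.
The lower bounds of $k$ for deterministic algorithms and $(k+1)/2$ for randomized algorithms also apply, since they need only one test, which is resolved by one hidden item.

To remove the dependence on $\Delta$, we first assume that the input is drawn from a known distribution $\mu$ with finite support.
The values of different items may be arbitrarily correlated.
Fix an optimum query set $Q(x)$ for every input $x$.
An optimum solution for a sampled input makes progress on all unresolved tests at once.
Querying all of it would waste too much on items that are rarely needed, so Algorithm~\ref{alg:twice} only marks an item on its first appearance.

\begin{algorithm}[!ht]
\SetAlgoNoEnd
\KwIn{$(V, w, \mu)$ and the tests}
\For{$i \leftarrow 1$ \KwTo $2k-1$}{
 draw a fresh sample $x'$ from $\mu$, conditioned on the values queried so far\;
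 \ForEach{unqueried $v \in Q(x')$}{
  \lIf{$v$ is marked}{query $v$}
  \lElse{mark $v$}
 }
}
query the unqueried items of all unresolved tests\;
\vspace{0.2cm}
\caption{\label{alg:twice} Querying an item on its second appearance.}
\end{algorithm}

\begin{lemma}
\label{lemma:finish}
Every item queried in the last line of Algorithm~\ref{alg:twice} belongs to $Q(x)$.
\end{lemma}

\begin{proof}
Consider a test that is unresolved after the loop.
In each round, the sample $x'$ agrees with $x$ on the queried items, so the test is unresolved for $x'$ as well.
By Fact~\ref{fact:tests}, some item of its scope is marked or queried in that round.
Each item is affected at most twice, and at most once if it remains unqueried.
If two items of the scope remained unqueried, then there would have been at most $2k-2$ rounds.
So only one remains, and by Fact~\ref{fact:tests} it belongs to every feasible set.
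\qed
\end{proof}

We say that $v$ is {\bf wasted} if it is queried and $v \notin Q(x)$.
Let $\gamma = 0.318$.
The minimum of $e^{-z} + \gamma(1+z)$ is $\gamma(2 - \ln \gamma) > 1$, so
\begin{equation}
\label{eq:gamma}
 1 - e^{-z} \leq \gamma(1+z) \qquad \text{for all } z \geq 0.
\end{equation}

\begin{lemma}
\label{lemma:waste}
Suppose that $t$ rounds remain and $v$ is unqueried, and let $p$ be the probability that $v \in Q(x)$ given the history.
The conditional probability that $v$ is wasted is at most
\begin{enumerate}
 \item $F_t(p) := (1-p) - (1-p)^{t+1}$, if $v$ is marked and $t \geq 0$;
 \item $\gamma(t-1)p$, if $v$ is unmarked and $t \geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The history consists of the previous samples and the queried values.
The samples depend on $x$ only through the queried values, so the next sample $x'$ has the conditional distribution of $x$ and is conditionally independent of it.
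Thus $v \in Q(x')$ with probability $p$.
Moreover, if $p'$ is the value of $p$ after the round, then the expectation of $p'$ given the history and $x'$ is $p$.
Both claimed bounds are concave in $p$, so we can use induction on $t$ together with Jensen's inequality.

Suppose that $v$ is marked.
The case $t = 0$ is Lemma~\ref{lemma:finish}.
For $t \geq 1$, the probability of waste is at most
\[
 p(1-p) + (1-p) F_{t-1}(p) = F_t(p).
\]

Now suppose that $v$ is unmarked.
If $t = 1$, then it cannot be queried within the loop, so it is not wasted.
For $t \geq 2$, the probability of waste is at most
\begin{equation}
\label{eq:unmarked}
 p F_{t-1}(p) + (1-p) \gamma (t-2) p.
\end{equation}
This is $0$ if $p = 1$.
Otherwise let $z = (t-1)p/(1-p)$.
Since $\ln(1-p) \geq -p/(1-p)$, we have $(1-p)^{t-1} \geq e^{-z}$, and~\eqref{eq:gamma} gives
\[
 F_{t-1}(p) \leq (1-p)(1 - e^{-z}) \leq \gamma(1-p) + \gamma(t-1)p.
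\]
So~\eqref{eq:unmarked} is at most $\gamma p \left( (1-p)(t-1) + (t-1)p \right) = \gamma(t-1)p$.
\qed
\end{proof}

\begin{theorem}
\label{teo:tests}
Every problem given by fixed tests of rank $k$ has a randomized algorithm with query-competitive ratio $1 + 0.636(k-1)$, for arbitrary query costs.
\end{theorem}

\begin{proof}
Let $\beta = 1 + \gamma(2k-2)$.
By Lemma~\ref{lemma:waste} with $t = 2k-1$, Algorithm~\ref{alg:twice} queries each item $v$ with probability at most $\beta \Pr[v \in Q(x)]$.
Its expected cost is therefore at most $\beta \cdot \Esp[\opt(x)]$, for every finitely supported~$\mu$.
Stopping as soon as all tests are resolved can only reduce the cost.

Let $X_0$ be a finite set of inputs.
Consider the finite zero-sum game in which one player chooses a decision tree for $X_0$, the other chooses $x \in X_0$, and the payoff is the query cost minus $\beta \cdot \opt(x)$.
By the minimax theorem, some distribution on decision trees has expected cost at most $\beta \cdot \opt(x)$ for every $x \in X_0$.

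It remains to handle an infinite set of inputs.
Describe a strategy by giving a distribution on the next query, for each sequence of queries and answers that leaves some test unresolved.
A distribution on decision trees yields such a strategy by conditioning; we define it arbitrarily on sequences that do not occur.
The strategies form a product of finite-dimensional simplices, which is compact.
The expected cost on a fixed input is a polynomial in finitely many coordinates, so the strategies that are $\beta$-competitive on this input form a closed set.
Any finite number of these closed sets intersect, and hence all of them do.
\qed
\end{proof}

The proof gives no efficient algorithm, and for $k \geq 4$ we should not expect one.
Vertex cover in $k$-uniform hypergraphs is the case in which any one item resolves a test, and it is NP-hard to approximate within $k - 1 - \epsilon$~\cite{dgkr}.
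So ratio $1 + 0.636(k-1)$ is impossible in polynomial time unless $\mathrm{NP} \subseteq \mathrm{BPP}$.

\begin{corollary}
\label{cor:tests}
The following problems have randomized algorithms with the stated ratios, for arbitrary query costs.
\begin{enumerate}
 \item Sorting with uncertainty, with any error threshold: $1.636$.
 \item Determining the orientation of every triple among planar points with given uncertainty regions: $2.272$.
 \item Determining all comparisons between the pairwise distances of such points: $2.908$.
 \item Evaluating a nonconstant monotone Boolean function with minterms of size at most $k_1$ and maxterms of size at most $k_0$: $1 + 0.636(k_0 + k_1 - 2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
A sorting instance is solved exactly when no two intervals are dependent~\cite[Section~2]{hl}, which gives one test for each pair.
In the geometric problems, each predicate is a test on three or four points.
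It is resolved when its value is the same for all positions of the unqueried points in their regions.

For a monotone function, take one test for each minterm $C$ and maxterm $C'$.
It is resolved when a variable of $C$ is known to be $0$, or a variable of $C'$ is known to be $1$.
Since $C$ and $C'$ intersect, the scope $C \cup C'$ has at most $k_0 + k_1 - 1$ variables, and querying all of them resolves the test.
The value of the function is undetermined exactly when some minterm has no known $0$ and some maxterm has no known $1$, i.e., when some test is unresolved.
\qed
\end{proof}

For large certificates, the last bound beats the deterministic optimum $\max\{k_0, k_1\}$ of~\cite{cl} whenever the smaller of the two sizes is at most $0.57$ times the larger.
We leave open whether ratio $(k+1)/2$ can be attained for fixed tests of every rank and degree.

\section{Cheapest Set Problems with Uncertainty}
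\label{sec:sets}

In the cheapest set problem we are given $m \geq 2$ sets, each with at most $d \geq 2$ items.
The value of each item is either given, or lies in a given bounded open interval and can be queried.
We must identify a set whose sum of values is minimum.
In the {\bf value version} we must also determine that sum.
We begin with lower bounds, which are randomized forms of the usual deterministic examples.

\begin{lemma}
\label{lemma:setlower}
Even for $m = 2$ and uniform costs, every randomized algorithm has ratio at least $(d+1)/2$ for the value version, and at least $d + 1/2$ for identifying the set.
\end{lemma}

\begin{proof}
For the value version, one set has known sum $1$, and the other has $d$ items with interval $(0,2)$.
A uniformly random item has value $3/2$, and the others have value $1/(2d)$.
Querying that item is necessary and sufficient, and finding it takes $(d+1)/2$ queries in expectation.

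For identification, one set has $d$ items with interval $(-2d-1, 1)$, and the other has $d$ items with interval $(-1, 2d+1)$.
All values are $0$, except for one item chosen uniformly among all $2d$.
It has value $-2d$ if it is in the first set, and $2d$ if it is in the second.
Again, querying it is necessary and sufficient.
\qed
\end{proof}

For the algorithms we use the witness sets of~\cite{ehk}, and we include a proof that they come from few scopes.
Call an item {\bf unknown} if its value is not given and it has not been queried.
For a set $T$, let $x(T)$ be its sum, and let $\ell(T)$ be the sum obtained by placing every unknown item at its left endpoint.
Let $A$ be one of the $m$ sets that has minimum $\ell(A)$ and, subject to this, the fewest unknown items.
If $A$ has no unknown item, then both versions are solved.

\begin{fact}
\label{fact:sets}
Suppose that a query set $Q$ proves that $R$ is a cheapest set, and that $Q$ contains no unknown item of $A$.
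Then $R$ and $A$ have the same unknown items, and $\ell(R) = \ell(A)$.
\end{fact}

\begin{proof}
We can move the unknown items of $A \setminus R$ towards their left endpoints without changing the answers to $Q$.
Therefore
\[
 x(R \setminus A) \leq \ell(A \setminus R) \leq \ell(R \setminus A) \leq x(R \setminus A),
\]
where the second inequality follows from the choice of $A$.
Equality holds throughout, so $\ell(R) = \ell(A)$.
Since the intervals are open, $R \setminus A$ has no unknown item.
Thus the unknown items of $R$ are among those of $A$, and by the choice of $A$ they are the same.
\qed
\end{proof}

\begin{theorem}
\label{teo:sets}
For arbitrary query costs, the cheapest set problem has randomized algorithms with ratio $\alpha(d, m)$ for the value version, and $\alpha(2d, m^2)$ for identifying the set.
For uniform costs, a cheapest set can also be identified with at most $\alpha(d,m)(\opt + d)$ queries in expectation.
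\end{theorem}

\begin{proof}
We apply Theorem~\ref{teo:upper}, leaving the items with given values out of the scopes.
Let $Q$ be a feasible set, and let $R$ be a set that it proves to be cheapest.
Suppose that the instance is not yet solved, so $A$ has an unknown item.

In the value version, the oracle returns $A$.
If $Q$ contained no unknown item of $A$, then by Fact~\ref{fact:sets} it would miss an unknown item of $R$, and it would not determine the sum of $R$.
So this is a witness oracle of rank $d$ and degree $m$.

For identification, some set $B$ is cheaper than $A$ on an input that is consistent with the queries so far.
The oracle returns $A \cup B$.
Suppose that $Q$ contains no unknown item of $A \cup B$.
Then we can change those items so that $B$ is cheaper than $A$, without changing the answers to $Q$.
By Fact~\ref{fact:sets}, $A$ and $R$ have the same sum on the new input, which contradicts that $Q$ proves $R$ to be cheapest.
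So this is a witness oracle of rank $2d$ and degree $m^2$.

For the last claim, let $Q$ be optimum and return $A$ until a cheapest set has been identified.
By Fact~\ref{fact:sets}, the fixed set $Q \cup R$ always contains an unknown item of $A$, and it has at most $\opt + d$ items.
\qed
\end{proof}

If $\log m = \oh(d)$, then the first two ratios are $(1/2 + \oh(1))d$ and $(1 + \oh(1))d$, and they match Lemma~\ref{lemma:setlower}.
The last bound asymptotically halves the coefficient in the guarantee $d \cdot \opt + d$ of~\cite{ehk}, at the price of a larger additive term.
This coefficient cannot be improved either: with $N$ independent copies of the uncertain set in the first instance of Lemma~\ref{lemma:setlower}, we have $\opt = N$, while every algorithm needs $N(d+1)/2$ queries in expectation.

\end{document}
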